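\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Survival exponents for large families of vicious walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study families of independent Brownian motions on the line, killed when members of different families meet. The survival probability decays like $t^{-\alpha}$, and we determine $\alpha$ for large families. If each family has at least $n$ members, then $\alpha$ is the value of an explicit convex optimization problem up to a relative error of $10n^{-1/3}$, uniformly in the number of families, their sizes and their diffusivities. For families of size proportional to $n$, possibly with finitely many walkers trapped between them, we also find the second term. It has order $n^{2/3}$ and is a sum of universal contributions from the interfaces. As an application, we solve to second order the problem of Redner and Krapivsky on a lamb surrounded by many lions.
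\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{Sec1}

\subsection{Introduction}
A system of \emph{families of vicious walkers} consists of independent Brownian motions divided into groups. Members of one group pass through each other freely, and the system dies when two members of different groups meet. On the line, the probability of surviving up to time $t$ decays like $t^{-\alpha}$, and the basic problem is to find the \emph{survival exponent} $\alpha$. The simplest example has $k$ families of one walker each, with equal diffusivities. There the reflection principle gives Fisher's value $\alpha=k(k-1)/4$ \cite{Fis84}.

Little of this solvability remains once a family has two members. Any three walkers can be treated through Brownian motion in a wedge \cite{FG88}. The case of one ``lamb'' with $n$ ``lions'' on one side of it has received the most attention \cite{BG91,Kes92,KR96,LS01,RT09}. Li and Shao \cite{LS02} proved that its exponent is asymptotic to $\frac14\log n$ for equal diffusivities, and the case $n=3$ is the subject of the recent paper \cite{Bir26}.

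The problem for general families was posed by Cardy and Katori \cite{CK03}. They observed that fermionic methods do not appear to extend to it, and used the renormalization group to expand $\alpha$ to second order in $2-d$, where $d$ is the dimension of space. The first term is $\frac12(2-d)\sum_{i<j}n_in_j$, where $n_j$ are the sizes of the families. As they point out, the expansion does not see the order of the families, which matters on the line. A related question was raised earlier by Redner and Krapivsky \cite[Section V, Problem 4]{RK99}. For a lamb surrounded by $N$ lions, they noted that an immobile lamb has exponent $N/2$, and asked how the exponent of a diffusing lamb depends on $N$ for an arbitrary ratio of diffusivities. We know of no earlier asymptotic result for $\alpha$ on the line when two or more families are large.

In this paper we solve both problems in the regime of large families. To leading order, the best way to survive is to divide space-time by deterministic walls $x=w_i\sqrt t$ and keep each family in its own corridor. The walls themselves fluctuate, and this produces a correction of order $n^{2/3}$, which we identify.

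\subsection{Main results}\label{Sec1.2}
Fix $k\ge2$, sizes $n_1,\dots,n_k\in\mathbb{N}$ and $\sigma_1,\dots,\sigma_k>0$. For $1\le j\le k$ and $1\le r\le n_j$, let $X_{j,r}$ be independent Brownian motions with variances $\sigma_j^2$, started from a point of the cone
\[
\cC=\{x: x_{j,r}<x_{j+1,s}\text{ for all }j,r,s\}.
\]
This covers interleaved starting configurations as well, since each maximal block of consecutive walkers from one family can be regarded as a family. If $\tau$ is the exit time from $\cC$, then $\P(\tau>t)\sim Ct^{-\alpha}$ as $t\to\infty$, where only $C$ depends on the starting point \cite{DeB87,BS97}.

For $-\infty\le a<b\le\infty$, let $\lambda(a,b)$ be the lowest Dirichlet eigenvalue on $(a,b)$ of
\begin{equation}\label{Osc}
-\frac12\frac{d^2}{dy^2}+\frac{y^2}{8}-\frac14,
\end{equation}
and put $\lambda_j(a,b)=\lambda(a/\sigma_j,b/\sigma_j)$. This is the exponent for one walker of family $j$ to stay between $a\sqrt t$ and $b\sqrt t$ from time $1$ on, see \cite{Bre67}. With $w_0=-\infty$ and $w_k=\infty$, we define
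\begin{equation}\label{DefH}
H=\min_{w_1<\dots<w_{k-1}}\ \sum_{j=1}^kn_j\lambda_j(w_{j-1},w_j).
\end{equation}

\begin{theorem}\label{Thm1}
For all $k$, $n_1,\dots,n_k$ and $\sigma_1,\dots,\sigma_k$, we have with $n=\min_jn_j$ that
\[
\left(1-10n^{-1/3}\right)H\le\alpha\le H.
\]
\end{theorem}

\begin{remark}
Suppose that all $\sigma_j=1$. Placing the walls at the zeros of the Hermite polynomial of degree $k-1$ gives $\alpha\le\frac12(k-1)\sum_jn_j$, so the exponent grows at most linearly in the sizes. The theorem also applies to very unequal families. For $k=2$, the classical asymptotics $\lambda(w,\infty)\sim w^2/8$ and $\log\lambda(-\infty,w)\sim-w^2/2$ as $w\to\infty$ give $\alpha\sim\frac14n_2\log(n_1/n_2)$ whenever $n_2\to\infty$ and $n_1/n_2\to\infty$. This is the analogue of the result of \cite{LS02} for a flock of lambs.
\end{remark}

The problem (\ref{DefH}) is convex and has a unique minimizer $w$, see Lemma \ref{LemWalls}. At the minimizer the two families next to the $i$-th wall push on it with the same \emph{force}
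\begin{equation}\label{DefF}
F_i=-n_i\,\partial_b\lambda_i(w_{i-1},w_i)=n_{i+1}\,\partial_a\lambda_{i+1}(w_i,w_{i+1})>0.
\end{equation}
Our second result concerns a sequence of systems, indexed by $n$, of the following form.

\medskip
\noindent{\bf Assumption 1. (Packs)} There are $k\ge2$ large families, which we call \emph{packs}. The number $k$ and the variances $\sigma_j^2$ are fixed, and the sizes satisfy $n_j/n\to m_j\in(0,\infty)$.

\medskip
\noindent{\bf Assumption 2. (Trapped walkers)} Between packs $i$ and $i+1$ lies a finite, possibly empty, ordered list $S_i$ of further families, whose sizes and variances do not depend on $n$.

\medskip
Here $\alpha$ is the exponent of the whole system, while $H$ and $F_i$ are computed from the packs alone. Both $H$ and $F_i$ have order $n$.

\begin{theorem}\label{Thm2}
Under Assumptions 1 and 2, we have as $n\to\infty$ that
\begin{equation}\label{TwoTerm}
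\alpha=H+\frac12\sum_{i=1}^{k-1}\omega(\sigma_i,S_i,\sigma_{i+1})\,(2F_i)^{2/3}+o(n^{2/3}),
\end{equation}
where $\omega$ is the interface energy from Definition \ref{DefOmega}. It is always finite, and it is strictly negative when the list of trapped walkers is empty.
\end{theorem}

\begin{remark}
In words, an interface feels the rest of the system only through the force on it. If all variances equal $1$ and there are no trapped walkers, a single absolute constant governs every interface. Since that constant is not zero, the power $n^{-1/3}$ in Theorem \ref{Thm1} is optimal. We obtain $\omega$ from a variational problem for Poisson processes, and we do not have a closed formula for it.
\end{remark}

\begin{corollary}\label{Cor}
The following statements hold as $n\to\infty$.
\begin{enumerate}
\item Two packs of $n$ walkers with equal variances have $\alpha=n-c_*n^{2/3}+o(n^{2/3})$, where $c_*$ is an absolute constant with $1/5<c_*<7/4$.
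\item A lamb with variance $s^2>0$, which has $n$ lions with variance $1$ on each side, has $\alpha=n+c(s)n^{2/3}+o(n^{2/3})$. Here $c(s)>0$ and
\[
\tfrac32(\pi s^2/2)^{1/3}-3\le c(s)\le\tfrac32(\pi s^2/2)^{1/3}.
\]
\end{enumerate}
\end{corollary}

The second part answers the question of Redner and Krapivsky for many lions. Unequal numbers of lions on the two sides, or several lambs, are covered by Theorem \ref{Thm2}. The cube-root scale behind these results also appears for a particle among a Poisson field of moving traps \cite{ABB05,ADS17}. For equal variances, $\alpha$ is up to an additive constant the ground state energy, in the phase-separated sector, of harmonically trapped ideal Bose gases with infinite repulsion between species. That regime is called composite fermionization in \cite{ZMS08}.

Our proofs treat $\alpha$ as a Dirichlet eigenvalue. Fixing the extreme walker of each family up to an error $\delta$ costs an energy of order $\delta^{-2}$, regardless of the size of the family. After this is done the families live in deterministic corridors, whose overlap lowers the energy by order $n\delta$. Balancing the two terms leads to Theorem \ref{Thm1}. The tool here is a continuous form of the IMS localization formula \cite[Section 3.1]{CFKS87}.

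Theorem \ref{Thm2} requires more. On the scale $n^{-1/3}$, a pack near the end of its corridor looks like a Poisson process with quadratic intensity. The difficulty is to show that the walkers far from a wall cannot lower the energy spent near it. We erase those walkers gradually and replace them with an independent Poisson process, and we control the cost with Hardy's inequality. The erasing operation is a position-dependent version of the one in Mehler's formula for Poisson processes \cite[Chapter 20]{LP17}. It plays the role that localization in Fock space plays in many-body quantum mechanics \cite{Lew11}.

\subsection{Outline}
Section \ref{Sec2} contains the variational formula for $\alpha$, the properties of $\lambda$ and the localization formula. Theorem \ref{Thm1} is proved in Section \ref{Sec3}. In Section \ref{Sec4} we define the interface energy and compare it with the finite system in both directions, in Lemmas \ref{LemGlue} and \ref{LemCut}. We prove (\ref{TwoTerm}) in Section \ref{Sec5}. The sign of $\omega$ and Corollary \ref{Cor} are established in Section \ref{Sec6}.

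\section{Basic definitions and results}\label{Sec2}

\subsection{The exponent as an eigenvalue}
Let $\gamma$ be the product measure under which $x_{j,r}$ is a centered Gaussian with variance $\sigma_j^2$, and set
\[
\cE_j(f)=\frac{\sigma_j^2}{2}\sum_{r=1}^{n_j}\int(\partial_{j,r}f)^2d\gamma,\qquad\cE(f)=\sum_j\cE_j(f).
\]
By \cite{DeB87,BS97}, $2\alpha$ is the degree of the positive homogeneous function on $\cC$ that vanishes on $\partial\cC$ and is annihilated by $\sum\sigma_j^2\partial_{j,r}^2$. This function is a positive Dirichlet eigenfunction, with eigenvalue $\alpha$, of the Ornstein--Uhlenbeck operator associated with $\cE$. Consequently,
\begin{equation}\label{Ray}
\alpha=\inf\left\{\cE(f):\textstyle\int f^2d\gamma=1\right\},
\end{equation}
where $f$ ranges over Lipschitz functions with compact support in $\cC$. We call such normalized $f$ \emph{test functions}. The infimum does not change if we allow all continuous functions in the Sobolev space $H^1(\gamma)$ that vanish off $\cC$.

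Multiplication by the square root of the Gaussian density turns the one-dimensional Ornstein--Uhlenbeck operator into (\ref{Osc}). Thus $\lambda_j(a,b)$ is its lowest Dirichlet eigenvalue on $(a,b)$ for variance $\sigma_j^2$. Suppose that $A,B$ are functions of the coordinates outside family $j$, and that $f$ vanishes unless all coordinates of family $j$ lie in $(A,B)$. Integrating one coordinate at a time gives
\begin{equation}\label{Slice}
\cE_j(f)\ge n_j\int\lambda_j(A,B)f^2d\gamma.
\end{equation}

\subsection{Some properties of corridors}
We use the following standard facts. The function $\lambda$ decreases when the interval grows, $\lambda(0,\infty)=1/2$, and
\begin{equation}\label{LamLow}
\lambda(a,b)\ge\frac{\pi^2}{2(b-a)^2}+\frac{\operatorname{dist}(0,(a,b))^2}{8}-\frac14.
\end{equation}
It is a convex function of its finite endpoints, because the potential in (\ref{Osc}) is convex \cite[Section 6]{BL76}. It is also real analytic in them, and the eigenfunction and the second eigenvalue depend smoothly on them \cite[Chapter VII]{Kat66}.

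For an interval $(a,b)$, let $u_j^2$ be the Lebesgue density of the probability measure obtained by weighting the Gaussian with the square of the principal eigenfunction, with $u_j>0$. Then $u_j$ has simple zeros at the finite endpoints, and Hadamard's formula reads
\begin{equation}\label{Had}
\partial_a\lambda_j(a,b)=\tfrac12\sigma_j^2u_j'(a)^2,\qquad\partial_b\lambda_j(a,b)=-\tfrac12\sigma_j^2u_j'(b)^2.
\end{equation}

\begin{lemma}\label{LemWidth}
Define $\ell_j(a,b)>0$ by $\lambda_j(a,b)+\frac14=\pi^2\sigma_j^2/(2\ell_j(a,b)^2)$. Then $\ell_j(a,b)\le b-a$, and $\ell_j$ is $1$-Lipschitz in each finite endpoint.
\end{lemma}
\begin{proof}
By scaling we may take $\sigma_j=1$, and we drop the index. The first claim follows from (\ref{LamLow}). Put $q=\pi/\ell$. The function $v(s)=u(a+s)$ satisfies $v(0)=0$ and $v''+q^2v=\frac14(a+s)^2v\ge0$ on $[0,\pi/q]$. Variation of constants gives $v(s)\ge v'(0)\sin(qs)/q$ on this interval. Hence $1\ge\int v^2\ge\pi u'(a)^2/(2q^3)$, and (\ref{Had}) shows that $\partial_a\lambda\le q^3/\pi$. Since $d\ell/d\lambda=-\pi/q^3$, we get $|\partial_a\ell|\le1$. The endpoint $b$ is symmetric.
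\end{proof}

\begin{lemma}\label{LemWalls}
For any positive real weights $n_j$, the minimizer $w$ in (\ref{DefH}) exists, is unique and depends continuously on the weights. It satisfies (\ref{DefF}). For any intervals $(a_j,b_j)$ with $a_1=-\infty$ and $b_k=\infty$, overlapping or not, we have
\begin{equation}\label{Tangent}
\sum_{j=1}^kn_j\lambda_j(a_j,b_j)\ge H-\sum_{i=1}^{k-1}F_i\,(b_i-a_{i+1}).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{LamLow}), the sublevel sets of the sum in (\ref{DefH}) are compact subsets of the open set $\{w_1<\dots<w_{k-1}\}$, locally uniformly in the weights. So a minimizer exists. If there were two, convexity and analyticity would make the sum constant on the whole intersection of the line through them with this open set. That intersection is not compact, so the minimizer is unique, and continuity follows. Equation (\ref{DefF}) is the first order condition together with (\ref{Had}). Finally, (\ref{Tangent}) is the sum of the tangent plane inequalities for the convex functions $n_j\lambda_j$ at $(w_{j-1},w_j)$.
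\end{proof}

\subsection{Localization}
Let $\chi(t)=\cos(\pi t/2)\mathbf 1_{|t|<1}$, so that $\int\chi^2=1$, $\int\chi\chi'=0$ and $\int(\chi')^2=\pi^2/4$.

\begin{lemma}\label{LemIMS}
Let $f$ be a test function and $\delta_1,\dots,\delta_p>0$. For $1\le q\le p$, let $Z_q$ be the minimum or the maximum of the coordinates of some family $j(q)$. For $v\in\R^p$ put
\[
f_v=f\prod_{q=1}^p\delta_q^{-1/2}\chi\left(\frac{Z_q-v_q}{\delta_q}\right).
\]
Then $(\int f_v^2d\gamma)\,dv$ is a probability measure, under which $v_q$ has mean $\int Z_qf^2d\gamma$. In addition,
\[
\int\cE_j(f_v)\,dv=\cE_j(f)+\sum_{q:j(q)=j}\frac{\pi^2\sigma_j^2}{8\delta_q^2}.
\]
\end{lemma}
\begin{proof}
The first claims hold because $\chi^2$ is an even probability density. For the last, differentiate $f_v$, square and integrate over $v$. All cross terms vanish since $\int\chi\chi'=0$, and $|\nabla Z_q|=1$ almost everywhere.
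\end{proof}

\section{Uniform estimates}\label{Sec3}
In this section we prove Theorem \ref{Thm1}. The box $\prod_j(w_{j-1},w_j)^{n_j}$ is contained in $\cC$, so $\alpha\le H$. For the lower bound we may assume that $n>1000$, and we set $\epsilon=n^{-1/3}/2<1/20$. We fix a test function $f$ and show that $\cE(f)\ge(1-20\epsilon)H$.

\medskip
\noindent{\bf Step 1.} We first construct corridors from $f$. Let $Z_j^-$ and $Z_j^+$ be the minimum and maximum of family $j$, and let $p_j^\pm$ be their means under $f^2\gamma$. Then $p_1^-<p_1^+<p_2^-<\dots<p_k^+$. At most one index $j$ has $0\in[p_j^-,p_j^+]$, and we call it \emph{central}. For every other $j$ we set
\begin{gather*}
e_j=\lambda_j(p_j^-,p_j^+)+\tfrac14,\qquad\delta_j=\epsilon\,\ell_j(p_j^-,p_j^+),\\
I_j=(p_j^-+\delta_j,\,p_j^+-\delta_j),\qquad O_j=(p_j^--\delta_j,\,p_j^++\delta_j).
\end{gather*}
By Lemma \ref{LemWidth}, the interval $I_j$ is not empty and
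\begin{equation}\label{InOut}
\lambda_j(I_j)-\lambda_j(O_j)\le e_j\left[(1-2\epsilon)^{-2}-(1+2\epsilon)^{-2}\right]\le8.2\,\epsilon e_j.
\end{equation}
Since $(p_j^-,p_j^+)$ lies on one side of the origin, $\lambda_j(p_j^-,p_j^+)\ge1/2$. Therefore $e_j\le\frac32\lambda_j(I_j)$.

For a central $j$ we set $e_j=0$ and $I_j=O_j=(p_{j-1}^+-\delta_{j-1},\,p_{j+1}^-+\delta_{j+1})$, with an infinite endpoint if $j=1$ or $j=k$. The intervals $I_1,\dots,I_k$ are disjoint and ordered, so $\sum_jn_j\lambda_j(I_j)\ge H$.

\medskip
\noindent{\bf Step 2.} Apply Lemma \ref{LemIMS} to $Z_j^-$ and $Z_j^+$, with width $\delta_j$, for all non-central $j$. The cost for family $j$ is $\pi^2\sigma_j^2/(4\delta_j^2)=e_j/(2\epsilon^2)\le4\epsilon n_je_j$. Where $f_v\ne0$, a non-central family lies in $(v_j^--\delta_j,v_j^++\delta_j)$. A central family lies between its neighbors, and hence in $(v_{j-1}^+-\delta_{j-1},v_{j+1}^-+\delta_{j+1})$.

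We apply (\ref{Slice}) to $f_v$ and integrate over $v$. As $v_j^\pm$ has mean $p_j^\pm$ and $\lambda_j$ is convex, Jensen's inequality gives
\[
\cE(f)+\sum_j4\epsilon n_je_j\ge\sum_jn_j\lambda_j(O_j).
\]
Together with Step 1 this shows that
\[
\cE(f)\ge\sum_jn_j\left[\lambda_j(I_j)-12.2\,\epsilon e_j\right]\ge(1-20\epsilon)\sum_jn_j\lambda_j(I_j)\ge(1-20\epsilon)H.
\]
In view of (\ref{Ray}), this proves Theorem \ref{Thm1}. \qed

\section{Estimates near an interface}\label{Sec4}

\subsection{The interface energy}
Fix $\sigma_-,\sigma_+>0$ and a list $S$ of families with $d\ge0$ walkers in total, whose variances are $s_1^2,\dots,s_d^2$. Let $\Pi$ be a Poisson process on $\{-,+\}\times(0,\infty)$ with intensity $\mu$, equal to $\sigma_\pm^{-2}t^2dt$ on $\{\pm\}\times(0,\infty)$. We call $t$ the \emph{depth} of the point $(\pm,t)$. A \emph{configuration} $\eta$ is a finite multiset of such points, and $\eta+z$ denotes $\eta$ with the point $z$ added.

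Given $R\in\R$, we place each point $(-,t)$ at $R-t$ and each point $(+,t)$ at $t$. For $y\in\R^d$, the pair $(\eta,y)$ is \emph{$R$-ordered} if the following three conditions hold. Every $-$ point is strictly below every $+$ point. Every $y_r$ is strictly above all $-$ points and strictly below all $+$ points. The coordinates of $y$ are ordered as $S$ prescribes.

\begin{definition}\label{DefOmega}
A bounded measurable function $G(\eta,y)$ is \emph{$R$-admissible} if:
\begin{enumerate}
\item for some $L$, it does not depend on the points of depth at least $L$, and it vanishes for $y\notin[-L,L]^d$;
\item the maps $y\mapsto G(\eta,y)$ and $t\mapsto G(\eta+(\pm,t),y)$ are Lipschitz, uniformly in the other arguments;
\item it vanishes unless $(\eta,y)$ is $R$-ordered.
\end{enumerate}
For such $G$ we put $\|G\|^2=\int\E\,G(\Pi,y)^2dy$ and
\[
\cD(G)=\sum_{r=1}^ds_r^2\|\partial_{y_r}G\|^2+\sum_\pm\int_0^\infty\left\|\partial_tG(\,\cdot+(\pm,t),\cdot\,)\right\|^2t^2dt.
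\]
When $d=0$ there is no integral over $y$. Let $\kappa(R)$ be the infimum of $\cD(G)$ over $R$-admissible $G$ with $\|G\|=1$. The \emph{interface energy} is
\[
\omega(\sigma_-,S,\sigma_+)=\inf_{R\in\R}\left(\kappa(R)-R\right).
\]
\end{definition}

Note that $\omega<\infty$. Indeed, for $R=-1$ we can use a smooth function of $y$ alone, supported on ordered vectors in $(-1,0)^d$.

\subsection{Local coordinates}\label{Sec4.2}
For the rest of this section and in Section \ref{Sec5} we work under Assumptions 1 and 2, possibly along a subsequence. The index $j$ now runs over the packs. By Lemma \ref{LemWalls}, the optimal walls $w_i$ converge to the optimal walls $w_i^\infty$ for the weights $m_j$, and $F_i/n$ has a positive limit. We set
\[
h_i=(2F_i)^{-1/3},\qquad\text{so that}\qquad h_i\asymp n^{-1/3},\quad F_ih_i=\tfrac12h_i^{-2}.
\]
We write $\kappa_i$ and $\omega_i$ for the quantities in Definition \ref{DefOmega} with data $(\sigma_i,S_i,\sigma_{i+1})$, and $d_i$ for the number of walkers in $S_i$.

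Consider intervals $J_j=(a_j,b_j)$, depending on $n$, with $a_1=-\infty$ and $b_k=\infty$. We call them \emph{regular with overlaps $R_i\in\R$} if
\[
a_{i+1}\to w_i^\infty\quad\text{and}\quad(b_i-a_{i+1})/h_i\to R_i\qquad\text{for }1\le i\le k-1.
\]
Let $\nu$ be the product of the measures $u_j^2dx$ on $J_j$, one for each walker of pack $j$, and of Lebesgue measure for each trapped walker. Let $\varphi=(d\nu/d\gamma)^{1/2}$. Suppose that $G$ is a bounded Lipschitz function that vanishes unless the trapped walkers lie in a fixed bounded set. The eigenvalue equations give the ground state representation
\begin{equation}\label{GSR}
\cE(G\varphi)=\Big(\sum_jn_j\lambda_j(J_j)+O(1)\Big)\int G^2d\nu+\frac12Q(G).
\end{equation}
Here $Q(G)$ is the sum of $\sigma^2\int(\partial G)^2d\nu$ over all walkers, with $\sigma^2$ the variance of the walker. The $O(1)$ term comes from the potential in (\ref{Osc}) for the trapped walkers.

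At the $i$-th wall, we assign to $x\in J_{i+1}$ the point $(+,t)$ and to $x\in J_i$ the point $(-,t)$, where respectively
\[
\frac{t^3}{3\sigma_{i+1}^2}=n_{i+1}\int_{a_{i+1}}^xu_{i+1}^2\qquad\text{and}\qquad\frac{t^3}{3\sigma_i^2}=n_i\int_x^{b_i}u_i^2.
\]
These maps carry the measures $n_ju_j^2dx$ exactly to $\mu$, restricted to depths up to order $n^{1/3}$. By (\ref{DefF}), (\ref{Had}) and regularity, $n_{i+1}\sigma_{i+1}^2u_{i+1}'(a_{i+1})^2$ and $n_i\sigma_i^2u_i'(b_i)^2$ are both $(1+o(1))h_i^{-3}$. It follows that for each fixed $L$
\begin{equation}\label{Jac}
|dx/dt|=(1+o(1))h_i\quad\text{uniformly for }t\in(0,L].
\end{equation}

Let $\eta_i$ be the configuration formed by packs $i$ and $i+1$. Let $y_i\in\R^{d_i}$ list the rescaled positions $(x-a_{i+1})/h_i$ of the walkers of $S_i$. We say that the system is \emph{ordered at wall $i$} if packs $i$, $i+1$ and $S_i$ satisfy the inequalities that $\cC$ imposes on them. Fix $M>0$ and $\epsilon\in(0,1/2)$. For all large $n$ and all $y_i\in[-M,M]^{d_i}$, we claim that
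\begin{equation}\label{Order}
\begin{split}
(\eta_i,y_i+\epsilon)\text{ is }(R_i+2\epsilon)\text{-ordered}&\ \Longrightarrow\ \text{the system is ordered at wall }i\\
&\ \Longrightarrow\ (\eta_i,y_i-\epsilon)\text{ is }(R_i-2\epsilon)\text{-ordered},
\end{split}
\end{equation}
where $\epsilon$ is added to or subtracted from each coordinate. Indeed, points of depth greater than $M+|R_i|+3$ cannot take part in a violation of any of the three conditions. For the other points, (\ref{Jac}) shows that $(x-a_{i+1})/h_i$ is within $o(1)$ of $t$ for a $+$ point, and of $R_i-t$ for a $-$ point.

\subsection{Gluing interfaces together}

\begin{lemma}\label{LemGlue}
Let $J_j$ be regular with overlaps $R_i$, let $\epsilon\in(0,1/2)$, and let $G_i$ be $(R_i+2\epsilon)$-admissible with $\|G_i\|=1$. Then
\[
\alpha\le\sum_jn_j\lambda_j(J_j)+\frac12\sum_ih_i^{-2}\cD(G_i)+o(n^{2/3}).
\]
\end{lemma}
\begin{proof}
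Put $G=\prod_iG_i(\eta_i,y_i+\epsilon)$. This function is bounded and Lipschitz by (\ref{Jac}). By (\ref{Order}), the continuous function $G\varphi$ vanishes off $\cC$ for large $n$, so it may be used in (\ref{Ray}).

Fix $L$ for which condition (1) holds for every $G_i$. For large $n$, the sets of depth less than $L$ at the two ends of a corridor are disjoint. The numbers of walkers in them are multinomial with fixed means, and given these numbers the points are independent with law proportional to $\mu$. Hence the configurations $\eta_i$, restricted to depth less than $L$, converge jointly in total variation to independent Poisson processes with intensity $\mu$. The same holds after one walker is deleted. Since $G_i$ and its derivatives are bounded, we obtain from (\ref{Jac}) that
\[
\int G^2d\nu=(1+o(1))\prod_ih_i^{d_i},\qquad Q(G)=\Big(\prod_ih_i^{d_i}\Big)\sum_ih_i^{-2}\left(\cD(G_i)+o(1)\right).
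\]
The lemma now follows from (\ref{GSR}).
\end{proof}

\subsection{Cutting an interface out}
The next lemma is the main step in the proof of Theorem \ref{Thm2}.

\begin{lemma}\label{LemCut}
Let $J_j$ be regular with overlaps $R_i$, and fix $M,C_0>0$. Let $G=G_n\ge0$ be Lipschitz and symmetric within each pack. Suppose that its support is a compact subset of $\cC$, on which pack $j$ lies in $J_j$ and $y_i\in[-M,M]^{d_i}$ for all $j$ and $i$. If $\int G^2d\nu=1$ and $Q(G)\le C_0n^{2/3}$, then for each $\epsilon\in(0,1/2)$
\[
Q(G)\ge\sum_ih_i^{-2}\kappa_i(R_i-2\epsilon)-o(n^{2/3}).
\]
\end{lemma}

\begin{proof}
Fix a wall $i$, and write $h=h_i$, $R=R_i$, $d=d_i$ and $L_0=M+|R|+3$. Fix $L>L_0$. The \emph{window} is the set of points of $J_i$ and $J_{i+1}$ with depth less than $L$ at this wall. Let $Q_i$ be the part of $Q(G)$ contributed by the walkers of $S_i$ and by the pack walkers while they are in the window. We will show that
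\begin{equation}\label{CutGoal}
\kappa_i(R-2\epsilon)^{1/2}\le\liminf_{n\to\infty}\,(h^2Q_i)^{1/2}+\frac{C}{\log(L/L_0)},
\end{equation}
where, here and below, $C$ does not depend on $n$ or $L$. For large $n$ the windows of different walls are disjoint, so $\sum_iQ_i\le Q(G)$. As $h^2Q_i$ is bounded, the lemma follows from (\ref{CutGoal}) by letting $L\to\infty$. We prove (\ref{CutGoal}) in four steps.

\medskip
\noindent{\bf Step 1.} We first express $G$ in terms of a Poisson process. On the disjoint union of $J_1,\dots,J_k$, let $\rho$ be the measure equal to $n_ju_j^2dx$ on $J_j$. Let $\xi$ be a Poisson process with intensity $\rho$, and let $A$ be the event that it has exactly $n_j$ points in $J_j$ for each $j$. Writing $Y$ for the positions of all trapped walkers, we define
\[
g(\xi,Y)=\P(A)^{-1/2}\,\mathbf 1_A\,G(\xi,Y),\qquad g_x(\xi,Y)=g(\xi+x,Y).
\]
We also use $\|\cdot\|$ for the norm of $L^2(\P\otimes dY)$, so that $\|g\|=1$. The Mecke formula \cite[Theorem 4.1]{LP17} states that $\E\sum_{x\in\xi}\Phi(x,\xi-x)=\int\E\,\Phi(x,\xi)\rho(dx)$ for $\Phi\ge0$. It gives, for Borel $B\subseteq J_j$,
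\begin{equation}\label{Mecke}
\int_{J_j}\|g_x\|^2\rho(dx)=n_j,\qquad\int_B\|\partial_xg_x\|^2\rho(dx)=\sum_r\int\mathbf 1\{x_{j,r}\in B\}(\partial_{j,r}G)^2d\nu.
\end{equation}

\medskip
\noindent{\bf Step 2.} In this step we construct an admissible function. Let $\vartheta(t)$ be $0$ for $t\le L_0$ and $\pi/2$ for $t\ge L$, and in between let
\[
\vartheta(t)=\frac\pi2\cdot\frac{\log(t/L_0)}{\log(L/L_0)}.
\]
Put $\theta=\cos^2\vartheta$. We identify the points $(\pm,t)$ with $t<L$ with points of the window, and we extend $\theta$ by zero outside the window. For a configuration $\eta$, let $\eta^\theta$ be obtained by keeping each point $z$ independently with probability $\theta(z)$. Let $\zeta$ be an independent Poisson process with intensity $(1-\theta)\rho$. For a function $\phi(\xi,Y)$ we define
\[
[\phi](\eta,y)=\Big(h^d\int\E\,\phi(\eta^\theta+\zeta,Y)^2\,dY'\Big)^{1/2}.
\]
Here the walkers of $S_i$ are placed at $a_{i+1}+h(y+\epsilon)$, and $Y'$ denotes the remaining coordinates of $Y$.

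For fixed $(\eta,y)$, the map $\phi\mapsto[\phi](\eta,y)$ is a seminorm. Since $\Pi^\theta+\zeta$ has the law of $\xi$, we have $\|[\phi]\|=\|\phi\|$. In particular,
\begin{equation}\label{Contract}
\|[\phi]-[\phi']\|\le\|\phi-\phi'\|.
\end{equation}

Set $\tilde G=[g]$, so that $\|\tilde G\|=1$. For a point $z=(\pm,t)$ of the window we have
\begin{equation}\label{AddPoint}
\tilde G(\eta+z,y)^2=\cos^2\vartheta(t)\,[g_z](\eta,y)^2+\sin^2\vartheta(t)\,[g](\eta,y)^2.
\end{equation}
The function $\tilde G$ is bounded and satisfies condition (1) of Definition \ref{DefOmega}. Condition (2) follows from (\ref{AddPoint}), the triangle inequality for $[\,\cdot\,]$ and the Lipschitz property of $G$.

For condition (3), suppose that $\tilde G(\eta,y)\ne0$. Then $y+\epsilon\in[-M,M]^d$, and $g(\eta^\theta+\zeta,Y)\neq0$ for some outcome. By (\ref{Order}), the pair $(\eta^\theta,y)$ is $(R-2\epsilon)$-ordered for this outcome. All points of $\eta$ with depth at most $L_0$ belong to $\eta^\theta$, and deeper points cannot violate the order. So $(\eta,y)$ is $(R-2\epsilon)$-ordered. We conclude that $\tilde G$ is $(R-2\epsilon)$-admissible for large $n$.

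\medskip
\noindent{\bf Step 3.} We next estimate $\cD(\tilde G)$. Suppose that $U(t),V\ge0$ and $N^2=U^2\cos^2\vartheta+V^2\sin^2\vartheta$, where $V$ does not depend on $t$. Then
\[
NN'=UU'\cos^2\vartheta+\vartheta'(V-U)(U+V)\sin\vartheta\cos\vartheta.
\]
We have $U\cos^2\vartheta\le N$, and $(U+V)\sin\vartheta\cos\vartheta\le N$ by the Cauchy--Schwarz inequality. Hence $|N'|\le|U'|+|\vartheta'||U-V|$ almost everywhere.

We apply this to (\ref{AddPoint}). Minkowski's inequality gives $|\partial_t[g_z]|\le[\partial_tg_z]$, and also $|\partial_{y_r}[g]|\le h[\partial_{Y_r}g]$ for the walkers of $S_i$. Combining these bounds with (\ref{Jac}) and (\ref{Mecke}), we get
\begin{equation}\label{EnergyCut}
\cD(\tilde G)^{1/2}\le(1+o(1))(h^2Q_i)^{1/2}+\frac{\pi}{2\log(L/L_0)}\Big(\sum_\pm\int_0^L\left\|[g_{(\pm,t)}]-[g]\right\|^2dt\Big)^{1/2}.
\end{equation}
Here we used that $t|\vartheta'(t)|\le\pi/(2\log(L/L_0))$.

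\medskip
\noindent{\bf Step 4.} It remains to show that each integral in (\ref{EnergyCut}) has limit superior at most $C$. We treat the $+$ sign, the other being symmetric. Write $j=i+1$, $u=u_j$, $a=a_j$ and $\bar g=\int_{J_j}g_xu^2dx$. By (\ref{Mecke}) and the bound on $Q(G)$,
\[
\int\|g_x\|^2u^2dx=1,\qquad\int\|\partial_xg_x\|^2u^2dx\le Cn^{-1/3}.
\]
The interval $J_j$ converges to a non-degenerate interval, so the gap between its first two eigenvalues is bounded below. The resulting Poincar\'e inequality for $u^2dx$ extends to Hilbert space valued functions, one coordinate at a time. It gives
\begin{equation}\label{Poin}
\int\|g_x-\bar g\|^2u^2dx\le Cn^{-1/3},\qquad\text{and hence}\qquad\|\bar g\|\to1.
\end{equation}

There are $c,s_0>0$, independent of $n$, with $u(a+s)\ge cs$ for $s\le2s_0$. We use Hardy's inequality $\int_0^\infty\|\psi\|^2ds\le4\int_0^\infty s^2\|\psi'\|^2ds$, valid for Lipschitz $\psi$ with bounded support. Taking $\psi(s)$ to be $g_{a+s}-\bar g$ times a cutoff that equals $1$ on $[0,s_0]$ and $0$ beyond $2s_0$, we obtain $\int_0^{s_0}\|g_{a+s}-\bar g\|^2ds\le Cn^{-1/3}$. By (\ref{Jac}), for all large $n$,
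\begin{equation}\label{Hardy}
\int_0^L\|g_{(+,t)}-\bar g\|^2dt\le C.
\end{equation}

In view of (\ref{Contract}) and (\ref{Hardy}), it suffices to prove that $\|[\bar g]-[g]\|\to0$. This does not follow from (\ref{Contract}), because $g$ and $\bar g$ live on configurations with different numbers of points. Define $W\ge0$ by
\[
W^2=\int_{J_j}[g_x]^2(1-\theta(x))u^2dx.
\]
The Mecke formula for $\zeta$ shows that $W^2$ is given by the same expression as $[g]^2$, with the extra factor $\zeta(J_j)/n_j$ inside the expectation. This factor is at most $1$ wherever $g\ne0$. Therefore $0\le W\le[g]$.

On the other hand, $\beta^2:=\int_{J_j}(1-\theta)u^2dx\to1$, and the triangle inequality gives
\[
\big|W-\beta[\bar g]\big|^2\le\int_{J_j}[g_x-\bar g]^2u^2dx.
\]
By (\ref{Poin}) we conclude that $\|W-[\bar g]\|\to0$ and $\|W\|\to1$. Since $0\le W\le[g]$, we also have $\|[g]-W\|^2\le1-\|W\|^2\to0$. Thus $\|[\bar g]-[g]\|\to0$. Now (\ref{EnergyCut}) implies (\ref{CutGoal}), which completes the proof.
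\end{proof}

\section{The two-term expansion}\label{Sec5}
In this section we prove (\ref{TwoTerm}) and the finiteness of $\omega$. The proof has three steps.

\medskip
\noindent{\bf Step 1.} We begin with the upper bound. Fix $\epsilon\in(0,1/2)$, numbers $R_i'$, and $R_i'$-admissible functions $G_i$ with $\|G_i\|=1$. Take $a_{i+1}=w_i$ and $b_i=w_i+(R_i'-2\epsilon)h_i$. Taylor's formula and (\ref{DefF}) give
\[
\sum_jn_j\lambda_j(J_j)=H-\frac12\sum_ih_i^{-2}(R_i'-2\epsilon)+O(n^{1/3}).
\]
By Lemma \ref{LemGlue},
\begin{equation}\label{Upper}
\alpha\le H+\frac12\sum_ih_i^{-2}\left(\cD(G_i)-R_i'+2\epsilon\right)+o(n^{2/3}).
\end{equation}
In particular, $\alpha\le H+Cn^{2/3}$. Once we know that the $\omega_i$ are finite, optimizing (\ref{Upper}) gives the upper bound in (\ref{TwoTerm}).

\medskip
\noindent{\bf Step 2.} In this step we localize the interfaces. Fix $K\ge1$, put $\delta=Kn^{-1/3}$, and take a test function $f$ with $\cE(f)\le\alpha+1$. Apply Lemma \ref{LemIMS}, with width $\delta$, to the maximum of pack $i$ and the minimum of pack $i+1$ for every $i$. Call the corresponding parameters $v_i$ and $v_i'$. There is a choice of them such that $f_v\ne0$ and
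\begin{equation}\label{Local}
\frac{\cE(f_v)}{\int f_v^2d\gamma}\le\alpha+1+\frac{C_1n^{2/3}}{K^2},
\end{equation}
where $C_1$ does not depend on $K$ or $n$. Other constants in this step may depend on $K$.

Set $b_i=v_i+2\delta$ and $a_{i+1}=v_i'-2\delta$. On the support of $f_v$, pack $j$ lies in a compact subset of $J_j=(a_j,b_j)$, and the walkers of $S_i$ lie in $[b_i-3\delta,a_{i+1}+3\delta]$. Since the packs are ordered, $b_i-a_{i+1}\le6\delta$. From (\ref{Tangent}), (\ref{Slice}), (\ref{Local}) and Step 1 we get
\begin{equation}\label{Chain}
H-\sum_iF_i(b_i-a_{i+1})\le\sum_jn_j\lambda_j(J_j)\le\alpha+Cn^{2/3}\le H+C'n^{2/3}.
\end{equation}

We draw three conclusions. First, $\alpha\ge H-Cn^{2/3}$. As every $\omega_i<\infty$, comparison with (\ref{Upper}) shows that every $\omega_i>-\infty$. Any data $(\sigma_-,S,\sigma_+)$ occur in some system with $k=2$, so $\omega$ is always finite.

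Second, the upper bounds $b_i-a_{i+1}\le6\delta$ and (\ref{Chain}) imply that $|b_i-a_{i+1}|\le Cn^{-1/3}$. In particular, the vectors $y_i$ are bounded on the support of $f_v$, uniformly in $n$.

Third, each $\lambda_j(J_j)$ is bounded. By (\ref{LamLow}), the finite endpoints are then bounded and the lengths are bounded below. By (\ref{Chain}), every limit point of $(a_2,\dots,a_k)$ minimizes (\ref{DefH}) for the weights $m_j$. Hence $a_{i+1}\to w_i^\infty$.

Thus every subsequence has a further subsequence along which the $J_j$ are regular, with some overlaps $R_i$. We work along the latter.

\medskip
\noindent{\bf Step 3.} Let $G$ be the square root of the average of $(f_v/\varphi)^2$ over all permutations within the packs, normalized so that $\int G^2d\nu=1$. It is Lipschitz, and the averaging does not increase $Q$, by the Cauchy--Schwarz inequality. From (\ref{GSR}), (\ref{Local}) and (\ref{Tangent}) we obtain
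\[
\frac12Q(G)\le\alpha-H+\frac12\sum_ih_i^{-2}R_i+\frac{C_1n^{2/3}}{K^2}+o(n^{2/3}).
\]
So $Q(G)=O(n^{2/3})$, and Lemma \ref{LemCut} applies. Since $\kappa_i(R_i-2\epsilon)\ge\omega_i+R_i-2\epsilon$, it gives
\[
\alpha\ge H+\frac12\sum_ih_i^{-2}(\omega_i-2\epsilon)-\frac{C_1n^{2/3}}{K^2}-o(n^{2/3}).
\]
The overlaps have dropped out, so this holds along the full sequence. Letting $\epsilon\to0$ and $K\to\infty$ gives the lower bound in (\ref{TwoTerm}). \qed

\section{Applications}\label{Sec6}

\subsection{Packs in direct contact}
We first finish the proof of Theorem \ref{Thm2} by showing that $\omega<0$ when $S$ is empty. Let $T(\eta)$ be the smallest depth of a $-$ point plus the smallest depth of a $+$ point, with $T=\infty$ if either type is absent. Then $\eta$ is $R$-ordered exactly when $T>R$. For $R>0$, the function $G=\min\{(T-R)_+/R,1\}$ is $R$-admissible. Counting pairs of points gives
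\[
\P(T(\Pi)<2R)\le p:=\frac{(2R)^6}{180\,\sigma_-^2\sigma_+^2}.
\]
Hence $\|G\|^2\ge1-p$, and the Mecke formula gives $\cD(G)\le(\sigma_-^2+\sigma_+^2)R^{-2}p$. So $\kappa(R)=O(R^4)$ as $R\downarrow0$, and $\omega<0$. If $\sigma_\pm=1$ and $R=2/3$, then $p<1/32$, and therefore $\omega(1,\emptyset,1)\le9/62-2/3<-1/2$.

\begin{proof}[Proof of Corollary \ref{Cor}(1)]
By scaling we may take both variances to be $1$. By symmetry $w_1=0$, so $H=n$. On $(0,\infty)$ we have $u(y)^2=\sqrt{2/\pi}\,y^2e^{-y^2/2}$, and (\ref{Had}) gives $2F_1=\sqrt{2/\pi}\,n$. Theorem \ref{Thm2} yields the expansion with
\[
c_*=-\tfrac12(2/\pi)^{1/3}\omega(1,\emptyset,1)>1/5.
\]
For the upper bound, apply Lemma \ref{LemIMS} to the minimum of the upper pack. Where $f_v\ne0$, the packs lie in $(-\infty,v+\delta)$ and $(v-\delta,\infty)$. By (\ref{Slice}) and (\ref{Tangent}), $\alpha\ge n-2F_1\delta-\pi^2/(8\delta^2)$. Optimizing over $\delta$ gives $c_*\le\frac32(\pi/2)^{1/3}<7/4$.
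\end{proof}

\subsection{The surrounded lamb}

\begin{proof}[Proof of Corollary \ref{Cor}(2)]
The packs are the same as above. Theorem \ref{Thm2} gives the expansion with $c(s)=\frac12(2/\pi)^{1/3}\omega$, where $\omega$ is the interface energy for one trapped walker with variance $s^2$. We will show that
\begin{equation}\label{LambBounds}
\inf_{D>0}\Big[(D-6)_++\frac{\pi^2s^2}{D^2}\Big]\le\omega\le\inf_{D>0}\Big[D+\frac{\pi^2s^2}{D^2}\Big]=3(\pi s/2)^{2/3}.
\end{equation}
The left side is positive and at least $3(\pi s/2)^{2/3}-6$. Since $3(2/\pi)^{1/3}<3$, the claims about $c(s)$ follow from (\ref{LambBounds}).

The upper bound comes from the $(-D)$-admissible function $G=\sin(\pi y/D)\mathbf 1_{-D<y<0}$. For the lower bound, let $f$ be a test function and $h=(2F_1)^{-1/3}$. Let $Z^-$ be the position of the highest lion below the lamb, and $Z^+$ that of the lowest lion above it. Define $D$ by $Dh=\int(Z^+-Z^-)f^2d\gamma$. By (\ref{Slice}), (\ref{LamLow}) and Jensen's inequality, the lamb contributes at least $\pi^2s^2/(2D^2h^2)-1/4$ to $\cE(f)$.

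We bound the contribution of the lions in two ways. It is at least $n$, by (\ref{Slice}) with the lamb as a boundary, because $\lambda(-\infty,y)+\lambda(y,\infty)\ge1$ for every $y$. Next, apply Lemma \ref{LemIMS} to $Z^-$ and $Z^+$ with $\delta=2h$. Then (\ref{Slice}) and (\ref{Tangent}) show that it is also at least
\[
n+F_1(Dh-2\delta)-\frac{\pi^2}{4\delta^2}=n+\frac{1}{2h^2}\Big(D-4-\frac{\pi^2}{8}\Big)\ge n+\frac{D-6}{2h^2}.
\]
Adding the contributions of the lamb and the lions, we find that
\[
2h^2\left(\cE(f)-n+\tfrac14\right)\ge(D-6)_++\frac{\pi^2s^2}{D^2}.
\]
We take the infimum over $f$ and let $n\to\infty$. By Theorem \ref{Thm2} the left side then tends to $\omega$, which proves (\ref{LambBounds}).
\end{proof}

\end{document}
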